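# Forking and invariant measures for NIP formulas

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the largest measure that an automorphism-invariant Keisler measure can give to a formula in an NIP theory, and we characterize when it is $0$. The result holds for an NIP formula in any theory, for measures on the algebra of NIP formulas. If $\varnothing$ is an extension base, the value is positive exactly when the formula does not divide. We also give two examples of non-forking formulas that are null for every invariant measure. One is in a structure definable in $(\mathbb R,+,<,1)$ with $\mathrm{acl}^{\mathrm{eq}}(\varnothing)=\mathrm{dcl}^{\mathrm{eq}}(\varnothing)$. The other is in an amenable theory with the fractional Helly property, and answers a question of Chernikov and Jiang.

**Notation:** $T$ is a complete $L$-theory with monster model $\mathfrak C$; it is not assumed to be NIP. Forking, dividing and conjugacy (written $\equiv$) are over $\varnothing$ unless another base is named. 'Invariant' means $\mathrm{Aut}(\mathfrak C)$-invariant, and $[n]=\{1,\dots,n\}$.

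## 1 Introduction

A formula that forks is null for every invariant Keisler measure. The converse is true in stable theories and false in some simple ones [4]; further simple counterexamples appear in [18] and [3]. For NIP theories, Pillay and Stonestrom [19] showed that the converse can fail, but that it holds if $T$ is first-order amenable. For NIP $T$, amenability amounts to $\varnothing$ being an extension base [12]. The converse also holds in $\omega$-categorical NIP theories [3]. Here we settle the NIP case formula by formula, with no amenability hypothesis, and we need NIP only for the formula in question.

Given $\phi(x,b)$, consider
$$I(\phi,b)=\inf_{n\geqslant1,\ b_1,\dots,b_n\equiv b}\ \frac1n\max\Big\{|s|: s\subseteq[n],\ \bigwedge_{i\in s}\phi(x,b_i)\text{ is consistent}\Big\},$$
which is Kelley's intersection number [14] of the family of its conjugates. Define $I^f(\phi,b)$ in the same way, with 'does not fork' in place of 'is consistent'. In Section 3 we show that, if $T$ is NIP, then the largest value of an invariant measure on $\phi(x,b)$ is exactly $I^f(\phi,b)$. Moreover this value is $0$ if and only if $\phi(x,b)$ has an infinite sequence of conjugates any $d+1$ of which have a forking conjunction, where $d$ is the dual VC-dimension of $\phi$. In Section 4 we show that $I^f(\phi,b)=I(\phi,b)$ when $\varnothing$ is an extension base, and that this number is then positive unless $\phi(x,b)$ divides. This contains Theorem 3.1 of [19].

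Both results are proved for an NIP formula in an *arbitrary* theory, with measures and forking taken in the Boolean algebra of NIP formulas. Example 4.4 shows that this restriction on the measures is necessary. The main new step is a local form of the theorem of Hrushovski and Pillay [13] that Lascar-invariant types are KP-invariant. Their proof uses Morley sequences of the type, which a local type need not have. A different local form, for complete types which are NIP, is due to Estevan and Kaplan [8]. Over a model, dividing for NIP formulas in arbitrary theories was recently studied by Boxall, Kestner and Rakotonarivo [2]. Related work on tame flows, where the existence of invariant measures is assumed, is in [11].

Section 5 contains two counterexamples. The example of [19] relies on the action of $\mathrm{Aut}(\mathfrak C)$ on a binary tree inside $\mathrm{acl}(\varnothing)$, and it cannot be defined in an o-minimal structure, since it violates uniform finiteness. We give one which is definable in $(\mathbb R,+,<,1)$ and in which $\varnothing$ is algebraically closed in $T^{\mathrm{eq}}$. Next, Chernikov and Jiang [5] introduced the class of FHP theories, which contains the NIP theories. They asked (Problem 5.30 there) whether the positive result of [19] extends to amenable FHP theories. We show that it does not.

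## 2 Preliminaries

### 2.1 Strong Types

Let $\mathrm{Autf}_{\mathrm L}(\mathfrak C)$ be the group generated by the pointwise stabilizers of small models. Its orbits are the Lascar classes. Lascar equivalence is also the transitive closure of the relation of beginning an infinite indiscernible sequence, and it refines KP-equivalence. We write $G$ for the compact group $\mathrm{Gal}_{\mathrm{KP}}(T)$, $\bar\sigma$ for the image in $G$ of an automorphism $\sigma$, and $\eta$ for the completed Haar probability measure on $G$. For a finite tuple $b$, let $\Omega_b$ be the set of KP-classes $[c]$ of conjugates $c$ of $b$, with the logic topology. The following is standard; see [16] and [22].

**Fact 2.1.** *(i) $\Omega_b$ is a compact Hausdorff space on which $G$ acts continuously and transitively. For any small model $M$, the map $\mathrm{tp}(c/M)\mapsto[c]$, for $c\equiv b$, is a well-defined continuous surjection onto $\Omega_b$.*

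*(ii) A set which is type-definable over a small set and is a union of Lascar classes is a union of KP-classes.*

Part (ii) holds because the kernel of $\mathrm{Gal}_{\mathrm L}(T)\to G$ is the closure of the identity. Let $\nu_b$ be the image of $\eta$ under $g\mapsto g^{-1}[b]$. This is a $G$-invariant Radon measure on $\Omega_b$. It is positive on every non-empty open set, since finitely many translates of such a set cover $\Omega_b$.

### 2.2 NIP Formulas

Tuples $b_1,\dots,b_n$ are *shattered* by an $L$-formula $\phi(x,y)$ if
$$\phi_s(x,b_1,\dots,b_n):=\bigwedge_{i\in s}\phi(x,b_i)\wedge\bigwedge_{i\notin s}\neg\phi(x,b_i)$$
is consistent for every $s\subseteq[n]$. The formula $\phi$ is NIP if there is a largest such $n$, which we denote by $\mathrm{vc}(\phi)$.

Fix a finite tuple $x$. The instances of NIP formulas $\phi(x,y)$ form a Boolean algebra $\mathcal N$. A *local type* is an ultrafilter on $\mathcal N$, and a *local measure* is a finitely additive probability measure on $\mathcal N$. A formula *forks locally* if it implies a finite disjunction of dividing members of $\mathcal N$. Let $X$ be the closed set of local types that contain no dividing formula. A member of $\mathcal N$ then forks locally if and only if it lies in no $p\in X$. When $T$ is NIP, these are just global types, global Keisler measures, forking, and the non-forking types.

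**Fact 2.2.** *Invariant local measures vanish on members of $\mathcal N$ that fork locally. Every $p\in X$ is Lascar-invariant.*

*Proof.* If $(\phi(x,b_i))_{i\in\omega}$ is a $k$-inconsistent sequence of conjugates and $\mu$ is invariant, then $n\mu(\phi(x,b_0))<k$ for every $n$. This gives the first claim. If $\phi$ is NIP and $(b_i)_{i\in\omega}$ is indiscernible, then $\{\phi(x,b_{2i})\wedge\neg\phi(x,b_{2i+1}):i\in\omega\}$ is inconsistent. So $\phi(x,b_0)\wedge\neg\phi(x,b_1)$ divides and is not in $p$, and likewise for $\neg\phi$. ∎

We use the VC-theorem and Matoušek's $(p,q)$-theorem [17] in the following forms; see also Chapter 6 of [21].

**Fact 2.3.** *Let $\phi(x,y)$ be NIP.*

*(i) For every $\varepsilon>0$ there is $n$ with the following property. For any finitely supported probability measure $\lambda$ on the set of local types, there are $p_1,\dots,p_n$ in its support such that, for all $c$, the proportion of $i$ with $\phi(x,c)\in p_i$ is within $\varepsilon$ of $\lambda\{p:\phi(x,c)\in p\}$.*

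*(ii) For $m\geqslant k>\mathrm{vc}(\phi)$ there is $N$ with the following property. If a finite family of consistent instances of $\phi$ is such that among any $m$ of them some $k$ have a common solution, then some set of $N$ points meets all of them.*

### 2.3 Intersection Numbers

For an NIP formula $\phi$ and a closed set $Z$ of local types, put
$$I_Z(\phi,b)=\inf_{n\geqslant1,\ b_1,\dots,b_n\equiv b}\ \frac1n\max_{p\in Z}|\{i:\phi(x,b_i)\in p\}|,$$
where repetitions are allowed and $\max\varnothing=0$. We write $I$ when $Z$ is the set of all local types, and $I^f$ when $Z=X$. For NIP $T$ this agrees with the introduction.

Say that $p_1,\dots,p_n$ form a *$\beta$-cover* of $\phi(x,b)$ if, for every $c\equiv b$, the formula $\phi(x,c)$ lies in at least $\beta n$ of them. By averaging, a $\beta$-cover from $Z$ gives $I_Z(\phi,b)\geqslant\beta$. The converse is the duality argument of Alon and Kleitman [1].

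**Lemma 2.4.** *If $0<\beta<I_Z(\phi,b)$, then $\phi(x,b)$ has a $\beta$-cover from $Z$.*

*Proof.* Let $\alpha=I_Z(\phi,b)$, and let $B$ be a finite set of conjugates of $b$. For every probability measure on $B$, some $p\in Z$ contains $\phi(x,c)$ for a set of $c\in B$ of weight at least $\alpha$. For rational weights this is the definition of $\alpha$, and the general case follows by continuity.

The types in $Z$ induce only finitely many subsets of $B$. So the minimax theorem gives a finitely supported $\lambda$ on $Z$ with $\lambda\{p:\phi(x,c)\in p\}\geqslant\alpha$ for all $c\in B$. Fact 2.3(i), with $\varepsilon=\alpha-\beta$, gives $p_1,\dots,p_n\in Z$ satisfying the covering condition for all $c\in B$, with $n$ independent of $B$. For each $c$ this condition is closed in $Z^n$, so compactness finishes the proof. ∎

## 3 General Case

### 3.1 Local Types and Haar Measure

Fix an NIP formula $\phi(x,y)$, and let $d=\mathrm{vc}(\phi)$. Suppose we are given a small model $M$, a closed set $Y\subseteq S_y(M)$, and a continuous surjection $\rho$ from $Y$ onto a Hausdorff space $F$. Call $D\subseteq F$ a *trace* if there is a local type $p$ such that, whenever $\mathrm{tp}(c/M)\in Y$,
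$$\phi(x,c)\in p\iff\rho(\mathrm{tp}(c/M))\in D.$$
The next lemma is a uniform variant of Simon's result [20] that invariant $\phi$-types over a countable model have definitions of Baire class 1.

**Lemma 3.1.** *For any non-empty open $U_1,\dots,U_{d+1}\subseteq F$ there are non-empty open $V_i\subseteq U_i$ such that every trace either contains some $V_i$ or is disjoint from some $V_i$.*

*Proof.* For $s\subseteq[d+1]$, let $\Theta_s\subseteq F^{d+1}$ consist of the tuples $(\rho(\mathrm{tp}(c_i/M)))_{i}$ such that each $\mathrm{tp}(c_i/M)$ is in $Y$ and $\phi_s(x,c_1,\dots,c_{d+1})$ is inconsistent. This is a continuous image of a closed subset of $S_{y_1\dots y_{d+1}}(M)$, so it is closed. No $d+1$ tuples are shattered, so these finitely many closed sets cover $F^{d+1}$. Hence some $\Theta_s$ contains a non-empty open box $\prod V_i\subseteq\prod U_i$.

Suppose that a trace $D$, given by $p$, and its complement both meet every $V_i$. Pick $t_i\in V_i$ with $t_i\in D$ exactly when $i\in s$. Then $(t_i)_i\in\Theta_s$. If $c_1,\dots,c_{d+1}$ witness this, then $p$ contains the inconsistent formula $\phi_s(x,c_1,\dots,c_{d+1})$, which is impossible. ∎

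The use of minimal flows to compare Lascar and KP-classes in the next proof is inspired by [15].

**Proposition 3.2.** *Every $p\in X$ is KP-invariant.*

*Proof.* Fix $b$. We show that the truth value of '$\phi(x,c)\in p$' is constant for $c\in[b]$. By Fact 2.2 it depends only on the Lascar class of $c$.

Let $H=\mathrm{Autf}_{\mathrm L}(\mathfrak C)$. The global types concentrating on $[b]$ form a non-empty closed $H$-invariant subset of $S_y(\mathfrak C)$. Let $Z$ be a minimal non-empty closed $H$-invariant subset of it. Fix a small model $M$ and put $Y=\{z|M:z\in Z\}$, a closed subset of $S_y(M)$.

For $z\in Z$, the realizations of $z|N$, as $N$ ranges over small models, all lie in a single Lascar class $\ell(z)$. Also $\ell(\sigma z)=\ell(z)$ for $\sigma\in H$. So the set
$$Z^+=\{z\in Z:\phi(x,c)\in p\text{ for }c\in\ell(z)\}$$
and its complement in $Z$ are $H$-invariant, and each is therefore empty or dense. If both were dense, their images in $Y$ would be a dense trace and its dense complement, for $F=Y$ and $\rho=\mathrm{id}$. This contradicts Lemma 3.1. So our truth value is constant on the non-empty set $\Sigma=\bigcup_{z\in Z}\ell(z)\subseteq[b]$.

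We claim that $c\in\Sigma$ if and only if there are a conjugate $N$ of $M$ and a tuple $c'$ with $\mathrm{tp}(c'/M)\in Y$ and $c\equiv_Nc'$. The condition is clearly sufficient. Conversely, suppose $c=\sigma(c_0)$ with $\sigma\in H$, $z\in Z$ and $c_0\models z|M$. Then $c\models(\sigma z)|\sigma(M)$ and $\sigma z\in Z$. So we may take $N=\sigma(M)$ and any $c'\models(\sigma z)|(M\cup N)$.

By the claim, $\Sigma$ is type-definable over $M$. It is a union of Lascar classes, so Fact 2.1(ii) gives $\Sigma=[b]$. ∎

Thus, for $p\in X$, the set $D_p=\{[c]\in\Omega_b:\phi(x,c)\in p\}$ is well-defined, and it is a trace for the map of Fact 2.1(i). We can now carry out locally the averaging construction of [13].

**Lemma 3.3.** *Let $p\in X$. There is an invariant local measure $\mu_p$ such that, for every NIP formula $\phi$ and every $b$, the set $D_p$ is $\nu_b$-measurable and $\mu_p(\phi(x,b))=\nu_b(D_p)$.*

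*Proof.* Call a set homogeneous if it is contained in or disjoint from $D_p$. Take a maximal family of pairwise disjoint homogeneous compact subsets of $\Omega_b$ of positive measure. It is countable, so for measurability it suffices to show that its union has measure $1$.

If not, the complement of the union contains a compact set $F$ of positive measure. Replacing $F$ by the support of $\nu_b|F$, we may assume that its non-empty relatively open subsets have positive measure. By Lemma 3.1, applied to $F$ and its preimage in $S_y(M)$, one of these subsets is homogeneous. It contains a compact set of positive measure, contradicting maximality.

For $A\in\mathcal N$, put $S_A=\{\bar\sigma\in G:A\in\sigma p\}$, which is well-defined by Proposition 3.2. If $A$ is $\phi(x,b)$, then $S_A=\{g:g^{-1}[b]\in D_p\}$, so $S_A$ is measurable and $\eta(S_A)=\nu_b(D_p)$. The map $A\mapsto S_A$ is a Boolean homomorphism, and $S_{\tau A}=\bar\tau S_A$ for every automorphism $\tau$. So $\mu_p(A)=\eta(S_A)$ is as required. ∎

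### 3.2 Main Theorem

**Theorem 3.4.** *Let $T$ be any theory, let $\phi(x,y)$ be NIP, and let $d=\mathrm{vc}(\phi)$. For every $b$:*

1. *The maximum of $\mu(\phi(x,b))$ over invariant local measures $\mu$ is $I^f(\phi,b)$. (If there is no such measure, we read the maximum as $0$.)*
2. *This maximum is $0$ if and only if there is a sequence $(b_i)_{i\geqslant1}$ of conjugates of $b$ such that $\bigwedge_{i\in s}\phi(x,b_i)$ forks locally whenever $|s|=d+1$.*

*Proof.* (1) Let $\mu$ be invariant and let $b_1,\dots,b_n\equiv b$. By Fact 2.2, every atom of positive measure in the algebra generated by the $\phi(x,b_i)$ lies in some $p\in X$. Summing over the atoms gives
$$n\mu(\phi(x,b))=\sum_{i}\mu(\phi(x,b_i))\leqslant\max_{p\in X}|\{i:\phi(x,b_i)\in p\}|.$$
So $\mu(\phi(x,b))\leqslant I^f(\phi,b)$.

Now let $0<\beta<I^f(\phi,b)$, and use Lemma 2.4 to find a $\beta$-cover $p_1,\dots,p_n\in X$. Every point of $\Omega_b$ lies in at least $\beta n$ of the sets $D_{p_i}$. Hence $\mu_{p_i}(\phi(x,b))=\nu_b(D_{p_i})\geqslant\beta$ for some $i$. The set of invariant local measures is compact under pointwise convergence, so the supremum is attained.

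(2) Given such a sequence, each $p\in X$ contains $\phi(x,b_i)$ for at most $d$ indices $i$. So $I^f(\phi,b)\leqslant d/n$ for every $n$.

Conversely, suppose the maximum is $0$. By Lemma 3.3 every $D_p$ with $p\in X$ is null, and so has empty interior. Lemma 3.1 therefore says that any $d+1$ non-empty open subsets of $\Omega_b$ can be shrunk to non-empty open sets so that every $D_p$ is disjoint from one of them.

We recursively choose non-empty open sets $U^n_1,\dots,U^n_n\subseteq\Omega_b$ such that $\overline{U^{n+1}_i}\subseteq U^n_i$ for $i\leqslant n$, and such that each $D_p$ meets $U^n_i$ for at most $d$ indices $i$. To pass to the next stage, append $\Omega_b$ to the list, shrink once for each $(d+1)$-element set of indices, and shrink once more to arrange the condition on closures. By compactness there are $b_i\equiv b$ with $[b_i]\in\bigcap_{n\geqslant i}U_i^n$. No $p\in X$ contains $\phi(x,b_i)$ for $d+1$ indices $i$, as required. ∎

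**Corollary 3.5.** *Suppose $T$ is NIP. Then $\phi(x,b)$ is null for every global invariant Keisler measure if and only if it has an infinite sequence of conjugates any $\mathrm{vc}(\phi)+1$ of which have a forking conjunction.*

For example, if $\Omega_b$ is finite, then infinitely many terms of any such sequence are KP-equivalent, and so $\phi(x,b)$ itself forks. This recovers the $\omega$-categorical case from [3].

## 4 Amenable Case

Recall that $T$ is amenable if each type over $\varnothing$ extends to a global invariant Keisler measure. In any theory this implies that $\varnothing$ is an extension base, meaning that no type over $\varnothing$ forks [12]. We only use the latter condition.

The next two lemmas localize arguments of Chernikov and Kaplan [6]. The second follows their broom lemma, in a streamlined form due to Adler. For related statements over a model, see Section 3 of [2].

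**Lemma 4.1.** *Suppose $\psi(z,y)$ is NIP and $\psi(z,c)$ divides over a model $M$. Then $\mathrm{tp}(c/M)$ has a global coheir $r$ such that $\{\psi(z,c_n):n\in\omega\}$ is inconsistent for every Morley sequence $(c_n)$ of $r$ over $M$.*

*Proof.* Take an $M$-indiscernible sequence $J$ witnessing dividing, of length greater than the number of global coheirs of $\mathrm{tp}(c/M)$. Take a global coheir of $\mathrm{tp}(J/M)$. Infinitely many of its restrictions to single terms are equal, say to $r$. Discard the other terms, and assume $J$ has length $\omega$.

Let $(J_n)_{n\in\omega}$ be a Morley sequence over $M$ of the resulting coheir, with $J_n=(c_{n,i})_{i\in\omega}$. For every $f:\omega\to\omega$, the sequence $(c_{n,f(n)})_n$ is a Morley sequence of $r$. In particular all these sequences have the same type.

Suppose $a$ satisfies $\psi(a,c_{n,0})$ for all $n$. Since $\psi$ is inconsistent along $J_n$, there is $i_n$ with $\neg\psi(a,c_{n,i_n})$. Given $s\subseteq\omega$, put $f(n)=0$ for $n\in s$ and $f(n)=i_n$ otherwise. Then $\psi(a,c_{n,f(n)})$ holds exactly when $n\in s$. It follows that $(c_{n,0})_n$ is shattered, contradicting NIP. ∎

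**Lemma 4.2.** *Suppose $\varnothing$ is an extension base, and let $\pi(z)$ be a consistent invariant partial type over $\mathfrak C$. Then $\pi$ does not imply a finite disjunction of dividing instances of NIP formulas.*

*Proof.* Suppose $\pi\vdash\bigvee_{j\in[m]}\psi_j(z,c)$, where each $\psi_j$ is NIP and each $\psi_j(z,c)$ divides. As $\varnothing$ is an extension base, there is a small model $M$ such that $\mathrm{tp}(M/c)$ does not divide. Any indiscernible sequence starting with $c$ is then conjugate over $c$ to an $M$-indiscernible one. So each $\psi_j(z,c)$ divides over $M$.

We prove the following by induction on $l\leqslant m$.

> If $c'\equiv_Mc$, $\mathrm{tp}(e/Mc')$ is finitely satisfiable in $M$, and $\pi\vdash\theta(z,e)\vee\bigvee_{j\in[l]}\psi_j(z,c')$, then $\pi\vdash\theta(z,e)$.

Here $\theta$ is an arbitrary formula. Taking $l=m$ and $\theta$ inconsistent then gives a contradiction.

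The case $l=0$ is trivial. For $l>0$, Lemma 4.1 gives a coheir Morley sequence $c_1,\dots,c_k$ in $\mathrm{tp}(c/M)$ with $\bigwedge_i\psi_l(z,c_i)$ inconsistent. Extend $\mathrm{tp}(e/Mc')$ to a global coheir, and let $e'$ realize its restriction to $Mc_1\dots c_k$. Then $e'c_i\equiv_Mec'$ for each $i$. By invariance of $\pi$ and the inconsistency of $\bigwedge_i\psi_l(z,c_i)$,
$$\pi\vdash\theta(z,e')\vee\bigvee_{i\in[k]}\bigvee_{j\in[l-1]}\psi_j(z,c_i).$$
For each $i$, the type $\mathrm{tp}(e'c_{i+1}\dots c_k/Mc_i)$ is finitely satisfiable in $M$, by transitivity. So the induction hypothesis removes the disjuncts involving $c_1$, then those involving $c_2$, and so on. We are left with $\pi\vdash\theta(z,e')$, and hence $\pi\vdash\theta(z,e)$ by invariance. ∎

**Theorem 4.3.** *Let $T$ be any theory in which $\varnothing$ is an extension base, and let $\phi(x,y)$ be NIP. Then the maximum of $\mu(\phi(x,b))$ over invariant local measures is $I(\phi,b)$. Moreover the following are equivalent:*

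1. *$\phi(x,b)$ does not divide.*
2. *$\phi(x,b)$ does not fork locally.*
3. *Some invariant local measure gives $\phi(x,b)$ positive measure.*

*Proof.* Clearly $I^f(\phi,b)\leqslant I(\phi,b)$. Let $0<\beta<I(\phi,b)$, and take a $\beta$-cover by $n$ local types. Let $\pi(x_1,\dots,x_n)$ say that, for each $c\equiv b$, at least $\beta n$ of the formulas $\phi(x_i,c)$ hold. This partial type is invariant, and the cover shows that it is consistent.

If $\psi(x,e)\in\mathcal N$ divides, then $\psi(x_i,e)$ is still a dividing instance of an NIP formula when viewed in the variables $(x_1,\dots,x_n)$. By Lemma 4.2 and compactness, some global completion of $\pi$ contains none of these formulas. Its coordinates give a $\beta$-cover from $X$. Hence $I^f(\phi,b)=I(\phi,b)$, and the first assertion follows from Theorem 3.4.

The implications $(3)\Rightarrow(2)\Rightarrow(1)$ follow from Fact 2.2 and the definitions. Assume (1), and let $k=\mathrm{vc}(\phi)+1$. By compactness there is $m\geqslant k$ such that among any $m$ conjugates of $\phi(x,b)$ some $k$ have a common solution. Fact 2.3(ii) gives $I(\phi,b)\geqslant1/N>0$, and (3) follows. ∎

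When $T$ is NIP, the measures in Theorem 4.3 are global. In general they cannot be taken to be global.

**Example 4.4.** Consider finite linear orders equipped, for each point $b$, with a circular order on $\{x:x>b\}$. These form a Fraïssé class: amalgamate the linear orders disjointly, and then amalgamate or extend each circular order. Take the theory of the limit, and name a countable model $M$ by constants. The resulting theory is amenable, since coheirs over $M$ are invariant.

Let $b>M$. The formula $x>b$ is an instance of an NIP formula and does not divide. It is covered by three proper arcs of the circular order attached to $b$. No element of $M$ lies above $b$, so this circular order is unconstrained when we amalgamate copies of the endpoints of an arc over $Mb$. By quantifier elimination, each arc thus has infinitely many pairwise disjoint conjugates. So $x>b$ forks, and it is null for every global invariant Keisler measure.

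## 5 Counterexamples

In Section 5.1 we strengthen the NIP example of [19]. In Sections 5.2 and 5.3 we construct the FHP example.

### 5.1 A Semilinear Example

As in [19], we use a circular order to make certain formulas fork. Let $V$ be a model of $\mathrm{Th}(\mathbb R,+,<,1)$. Define a structure $\mathcal M(V)$, in a finite language, with four sorts:

- $V$, with its full structure.
- $C$, a copy of $[0,1)$, with only the map $\delta:C^2\to V$ given by $\delta(u,u')=u-u'\bmod1$.
- $S$, a copy of $[0,1)$, with only its circular order.
- $E=C\times(0,1)\times S$, with the projections to $C$ and $V$, the map $h(u,r,w)=(u,r/2,w)$, and the graph of the projection to $S$ *restricted to $r\geqslant1/2$*.

This structure is uniformly definable in $V$ without parameters. So its theory $T$ is NIP, we have $\mathcal M(\mathbb Q)\prec\mathcal M(\mathbb R)$, and we may take $\mathfrak C=\mathcal M(V)$ with $V$ saturated.

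Write $B$ for the reduct $(V,C)$. The *chain* of $(u,r)\in C\times(0,1)$ is the set of pairs $(u,2^kr)$ with $k\in\mathbb Z$ and $2^kr<1$. Directly from the language, an automorphism of $\mathfrak C$ amounts to a choice of $\beta\in\mathrm{Aut}(B)$, of $\theta\in\mathrm{Aut}(S)$, and of permutations $\theta_{u,r}$ of $S$ which are constant on chains and equal to $\theta$ when $r$ is not infinitesimal. It acts on $E$ by
$$(u,r,w)\mapsto(\beta u,\beta r,\theta_{u,r}w).$$

Fix $b\in C$. For a variable $x=(u,r,w)$ of sort $E$, let $\phi(x,b)$ be the formula $\delta(u,b)<r$.

**Lemma 5.1.** *$\phi(x,b)$ is null for every global invariant Keisler measure.*

*Proof.* On the set $r\geqslant2^{-n}$, the coordinate $w$ is a definable function of $x$: invert $h$ until $r\geqslant1/2$, and then project. Now $S$ is covered by three proper arcs, each of which has infinitely many pairwise disjoint conjugates. So the formula $r\geqslant2^{-n}$ forks.

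The translates $b+t$, for rational $t\in[0,1)$, are conjugates of $b$. For $t\neq t'$, the formula $\phi(x,b+t)\wedge\phi(x,b+t')$ implies $r\geqslant2^{-n}$ for some $n$, so it forks. Hence $I^f(\phi,b)=0$, and Theorem 3.4 applies. ∎

**Lemma 5.2.** *$\phi(x,b)$ does not fork.*

*Proof.* Suppose $\phi(x,b)\vdash\bigvee_{j\in[m]}\psi_j(x,c)$, where $\psi_j(x,c)$ divides along an indiscernible sequence $J_j$ starting with $c$. We may assume that the first entry of $c$ is $b$, and that $c$ includes the projections to $C$ and $V$ of its entries from $E$. Let $V_0\prec V$ be small and contain all coordinates of all terms of the $J_j$.

Let $p$ be the global type, in the o-minimal structure $V$, of an element above all infinitesimals of $V$ and below all positive rationals. It is invariant under $\mathrm{Aut}(V)$ and under translation by infinitesimals. Choose $\varepsilon\models p|V_0$ and $r\models p|V_0\varepsilon$. Put $u=b+\varepsilon$ and $a=(u,r,w)$, with $w$ arbitrary. Then $\varepsilon<r$, so $\phi(a,b)$ holds, and hence some $\psi_j(a,c)$ holds. We show that $ac\equiv ac'$ for every term $c'$ of $J_j$, which is a contradiction.

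Let $b_0=b,b_1,\dots$ be the first entries of the terms of $J_j$, and let $b'$ be the first entry of $c'$. The standard part $t\in\mathbb R/\mathbb Z$ of $\delta(b_l,b_k)$ is the same for all $k<l$. So $t+t=t$, and $t=0$. Thus $u=b'+\varepsilon'$, where $\varepsilon'-\varepsilon$ is an infinitesimal of $V_0$. In particular $\varepsilon'\models p|V_0$ and $r\models p|V_0\varepsilon'$.

Let $e$ list the entries of $c$ from $V$, together with $\delta(v,b)$ for the entries $v$ of $c$ from $C$. Define $e'$ from $c'$ and $b'$ in the same way. These are tuples from $V_0$ with the same type in $V$. By invariance of $p\otimes p$, some $\gamma\in\mathrm{Aut}(V)$ sends $(\varepsilon,r,e)$ to $(\varepsilon',r,e')$. Extend $\gamma$ to $\beta\in\mathrm{Aut}(B)$ by setting $\beta(b+v)=b'+\gamma(v)$ for $v\in[0,1)$. Then $\beta$ fixes $u$ and $r$, and it sends the entries of $c$ from $B$ to the corresponding entries of $c'$.

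Now take any automorphism of $\mathfrak C$ sending $c$ to $c'$. Replace its action on $B$ by $\beta$, and replace its permutation on the chain of $(u,r)$ by the identity. This is allowed because $r$ is infinitesimal. No entry of $c$ lies over that chain, since $r\notin V_0$. So the new automorphism sends $c$ to $c'$ and fixes $a$. ∎

**Lemma 5.3.** $\mathrm{acl}^{\mathrm{eq}}(\varnothing)=\mathrm{dcl}^{\mathrm{eq}}(\varnothing)$.

*Proof.* Let $e\in\mathrm{acl}^{\mathrm{eq}}(\varnothing)$, so that $e\in\mathcal M(\mathbb Q)^{\mathrm{eq}}$. Every element of $\mathcal M(\mathbb Q)$ is definable from the point $0\in C$ and elements of $S(\mathbb Q)$. So $e=f(0,w_1,\dots,w_k)$ for some $\varnothing$-definable function $f$ and distinct $w_i\in S(\mathbb Q)$.

The group $H=\mathbb R/\mathbb Z\times\mathrm{Homeo}^+(S^1)$ acts on $\mathcal M(\mathbb R)$ by automorphisms, the first factor translating $C$ and the second acting on $S$. The first factor is divisible, and the second is infinite and simple [10]. So $H$ has no proper subgroup of finite index, and therefore fixes $e$. But $H$ is transitive on the $\varnothing$-definable set of tuples $(u,w_1',\dots,w_k')$ in which the $w_i'$ have the same cyclic arrangement as the $w_i$. So $f$ takes the constant value $e$ on this set, and $e$ is $\varnothing$-definable. ∎

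Together, these lemmas give the following.

**Theorem 5.4.** *There is a structure in a finite language, definable in $(\mathbb R,+,<,1)$ and satisfying $\mathrm{acl}^{\mathrm{eq}}(\varnothing)=\mathrm{dcl}^{\mathrm{eq}}(\varnothing)$, whose theory has a non-forking formula that is null for every global invariant Keisler measure.*

### 5.2 Configurations on Trees

Following [5], a formula $\phi(x,y)$ is $\mathrm{FHP}_k$ if for each $\alpha>0$ there is $\beta>0$ with the following property. In any list of $n\geqslant k$ instances of $\phi$, if at least $\alpha\binom nk$ of the $k$-element sublists have a common solution, then at least $\beta n$ of the instances have a common solution. A theory is FHP if every formula is $\mathrm{FHP}_k$ for some $k$. From Section 2.1 of [5] we have:

**Fact 5.5.** *If every formula $\phi(z,y)$ with $z$ a single variable is $\mathrm{FHP}_2$, then $T$ is FHP.*

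Like the simple example of [4], ours is a generic relation over a free group action. The relation is a partial version of the paradoxical subshift, whose gluing properties were used by Frisch, Seward and Zucker [9].

Let $\Gamma$ be the free group on two generators, and let $\Lambda$ consist of the generators and their inverses. If $\Gamma$ acts freely on $P$, then joining $u$ to $su$ for $s\in\Lambda$ makes each orbit a $4$-regular tree. Points in different orbits are at distance $\infty$. A *configuration* on $P$ is a set of arrows, meaning ordered pairs of adjacent vertices, such that:

- at most one arrow enters each vertex;
- if an arrow enters a vertex, then at least two arrows leave it.

The *$r$-pattern* of a configuration at $u$ is the set of pairs $(g,g')$ of words of length at most $r$ such that $(gu,g'u)$ is an arrow. Let $\Pi_r$ be the finite set of $r$-patterns that occur in configurations. Call a family of vertices *$r$-separated* if its pairwise distances are at least $2r+5$.

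**Lemma 5.6.** *If $(u_i)_i$ is $r$-separated and $\tau_i\in\Pi_r$, then some configuration has pattern $\tau_i$ at $u_i$ for every $i$.*

*Proof.* Let $B_i$ and $B_i^+$ be the balls about $u_i$ of radii $r$ and $r+1$. For each $i$, choose a configuration with pattern $\tau_i$ at $u_i$, and keep only its arrows that start in $B_i$. These end in $B_i^+$, and the sets $B_i^+$ are disjoint.

Root each tree, so that every vertex has at least three children. A vertex $v\notin\bigcup B_i$ has at most one neighbor in any given $B_i^+$. By separation, it has a neighbor in at most one of them. So we can add arrows from each such $v$ to two of its children outside $\bigcup B_i^+$.

A vertex of $B_i^+$ now receives only arrows of the $i$-th configuration, and any other vertex receives an arrow only from its parent. Vertices of $B_i$ keep all their outgoing arrows from the $i$-th configuration, and all other vertices have two outgoing arrows. So we have a configuration, and it has the required patterns. ∎

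Now take two sorts $O$ and $P$, function symbols on $P$ for the elements of $\Lambda$, and a relation $R\subseteq O\times P\times P$. Let $T_0$ say that the functions give a free action of $\Gamma$, and that $R(x,\cdot,\cdot)$ is a configuration for each $x\in O$. Let $T$ be $T_0$ together with the following, for all $r,m\geqslant0$ and $\tau_1,\dots,\tau_m\in\Pi_r$:

- **(E1)** If $u_1,\dots,u_m$ are $r$-separated, then infinitely many $x\in O$ have pattern $\tau_i$ at $u_i$ for all $i$.
- **(E2)** If $x_1,\dots,x_m\in O$ are distinct, then there are infinitely many $u\in P$ at which $x_i$ has pattern $\tau_i$ for all $i$.

**Lemma 5.7.** *$T$ is complete and eliminates quantifiers. Every type over $\varnothing$ has a global invariant extension.*

*Proof.* We can add a witness for (E1) to a model of $T_0$ by Lemma 5.6. We can add a witness for (E2) by adjoining a new orbit, on which the $x_i$ have suitable configurations and the other elements of $O$ have the empty one. By a chain argument, every model of $T_0$ embeds in a model of $T$.

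A finitely generated substructure $A$ consists of finitely many elements of $O$ and finitely many orbits. The quantifier-free type over $A$ of a new element of $O$ specifies a configuration on these orbits. Orbit representatives are $r$-separated for every $r$, so (E1) makes every such specification finitely satisfiable. The quantifier-free type of a new $u\in P$ specifies a configuration on $\Gamma u$ for each element of $O(A)$, and says that $u\notin A$. A finite part of the last condition excludes only finitely many points, so (E2) makes this finitely satisfiable too. Back-and-forth between $\omega$-saturated models now gives completeness and quantifier elimination.

Given a tuple $a$, form the disjoint union of $\mathfrak C$ and a copy of the substructure generated by $a$, with no instances of $R$ involving both parts. This is a model of $T_0$, so it embeds in an elementary extension of $\mathfrak C$. By quantifier elimination, the type over $\mathfrak C$ of the copy of $a$ is invariant and extends $\mathrm{tp}(a)$. ∎

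### 5.3 An Amenable FHP Example

We continue with this theory $T$.

**Lemma 5.8.** *Let $\phi(z,y)$ be a formula with $z$ a single variable. There are $N$ and $\beta>0$ such that every finite instance of $\phi$ has at most $N$ solutions, and such that among any $n$ infinite instances at least $\beta n$ have a common solution.*

*Proof.* Let $m\geqslant1$ bound the length of $y$. By quantifier elimination there is $r_0$ such that:

- if $z\in O$ is not an entry of $c$, then the truth of $\phi(z,c)$ depends only on $c$ and the $r_0$-patterns of $z$ at the entries of $c$ from $P$;
- if $z\in P$ is at distance more than $r_0$ from the entries of $c$ from $P$, then it depends only on $c$ and the $r_0$-patterns at $z$ of the entries of $c$ from $O$.

Call such a $z$ *generic* for $c$. The number of non-generic elements is bounded by some $N$. An instance with a generic solution is infinite, by (E2) in the second case, and by (E1) applied to the centres constructed below in the first. So finite instances have at most $N$ solutions. Take a list of $n$ infinite instances $\phi(z,c)$, and fix a generic solution $z_c$ of each.

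Suppose first that $z$ has sort $P$. Assign independent uniform random patterns from $\Pi_{r_0}$ to the elements of $O$ occurring as parameters. For a given $c$, they agree with the patterns at $z_c$ of all entries of $c$ from $O$ with probability at least $|\Pi_{r_0}|^{-m}$. So some assignment agrees with at least this proportion of the instances. By (E2) it is realized at infinitely many $z$. One of these is generic for all the parameters, and so is a common solution.

Now suppose $z$ has sort $O$. For each $c$, we find a radius $r$ and an $r$-separated set of at most $m$ *centres*, such that the $r_0$-ball about each entry of $c$ from $P$ lies in the $r$-ball about some centre. Start with these entries as centres and with $r=r_0$. Whenever two centres are at distance at most $2r+4$, delete one of them and replace $r$ by $3r+4$. This stops after fewer than $m$ steps, so $r$ takes one of $m$ values depending only on $\phi$. Keeping at least $n/m$ of the instances, we may assume $r$ is the same for all.

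Consider the finitely many vertices within distance $2r+4$ of a centre of some instance. Independently, mark each with probability $1/2$ and assign it a uniform random pattern from $\Pi_r$. Call a marked vertex *chosen* if no other marked vertex lies within distance $2r+4$ of it. The chosen vertices are $r$-separated.

Call an instance *successful* if each of its centres is chosen and is assigned the pattern that $z_c$ has there. Let $K$ be the size of a ball of radius $2r+4$. The centres of a single instance are $r$-separated, so the instance is successful with probability at least $(2^K|\Pi_r|)^{-m}$. Fix an outcome in which at least this proportion of the instances succeed. By (E1), infinitely many $z$ have the assigned patterns at all chosen vertices. Any such $z$ that does not occur as a parameter solves all the successful instances. ∎

**Theorem 5.9.** *$T$ is amenable, FHP, and supersimple of SU-rank $1$. For $u\in P$ and $s\in\Lambda$, the formula $R(x,u,su)$ does not fork and has positive intersection number, but it is null for every global invariant Keisler measure.*

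*Proof.* Amenability follows from Lemma 5.7.

For FHP, let $\phi(z,y)$, $N$ and $\beta$ be as in Lemma 5.8. Take $n\geqslant2$ instances of which at least $\alpha\binom n2$ pairs intersect. If at least $\alpha n/4$ of them are infinite, then at least $\alpha\beta n/4$ have a common solution. Otherwise at least $\frac\alpha2\binom n2$ intersecting pairs consist of two finite instances. Then some finite instance meets at least $\alpha(n-1)/2\geqslant\alpha n/4$ others, so one of its solutions lies in at least $\alpha n/(4N)$ instances. Thus $\phi$ is $\mathrm{FHP}_2$, and Fact 5.5 applies.

By Lemma 5.8, an infinite definable set in one variable has positive intersection number and does not divide over any set. It therefore does not fork over any set, since a finite union of finite sets is finite. So $T$ is supersimple of SU-rank $1$. Rooting the tree at $u$ and joining every vertex to two of its children, with $su$ among those used for $u$, gives a configuration containing $(u,su)$. So $R(x,u,su)$ is infinite by (E1), and it does not fork.

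Finally, let $\mu$ be invariant. All elements of $P$ are conjugate, so $m_s=\mu(R(x,u,su))$ does not depend on $u$. The expected number of arrows leaving $u$ is $\sum_{s\in\Lambda}m_s$. The expected number entering $u$ is
$$\sum_{s\in\Lambda}\mu(R(x,su,u))=\sum_{s\in\Lambda}m_{s^{-1}}=\sum_{s\in\Lambda}m_s.$$
In every configuration, the number of arrows leaving $u$ is at least twice the number entering it. Hence $\sum m_s\geqslant2\sum m_s$, and every $m_s$ is $0$. ∎

This answers Problem 5.30 of [5] negatively. The last paragraph of the proof uses $\mu$ only on the algebra generated by the instances of $R$. So NIP cannot be weakened to FHP in Theorem 4.3, even for measures on that algebra.
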